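\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\D{\mathcal D}\def\HH{\mathcal H}
\def\LL{\mathcal L}\def\PP{\mathcal P}\def\GG{\mathcal G}
\def\JJ{\mathcal J}\def\MM{\mathcal M}\def\QQ{\mathscr Q}
\def\sT{\mathsf T}\def\sR{\mathsf R}\def\sB{\mathsf B_\alpha}
\def\ee{\mathfrak e}\def\vt{\vartheta}\def\eps{\varepsilon}
\def\bL{\mathbb L}\def\VSS{\mathbb{VSS}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Knudsen layers with and without cutoff]{Knudsen boundary layer equations with and without angular cutoff: Maxwell reflection boundary with all wall temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

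\begin{abstract}
In this paper we solve the Knudsen layer equation with Maxwell reflection for the non-cutoff Boltzmann operator and for the Landau operator, by a method that also covers cutoff kernels. The wall temperature is arbitrary. The layer decays like $\exp(-cx^p)$ with $p=\min\{1,\frac2{3-\gamma-2s}\}$, where $s=0$ for cutoff kernels and $s=1$ for the Landau operator. This exponent is optimal whenever $p<1$. For each wall, and for all but at most finitely many accommodation coefficients, the solution is unique and exists under exactly four conditions on the data. For these coefficients we solve the nonlinear problem with small data, in a range that contains the cutoff kernels, all inverse power laws and the Coulomb interaction. The main difficulty is that at fixed $x$ the energy controls only $\int|v_3|f^2dv$, which just fails to bound the coefficients of the collision operator. We gain a small power of $|v_3|$ from an almost orthogonality property of the modes, and prove a trilinear estimate for which any such gain suffices.
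\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Description of the problem}
Near a solid wall the fluid description of a rarefied gas is corrected by a Knudsen layer, whose profile solves a steady kinetic equation on a half-line. After a shift of the velocity along the wall and a change of units, the far-field Maxwellian is $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. For $(x,v)\in\R_+\times\R^3$ we study
\begin{equation}\tag{KL}\label{KL}
\left\{\begin{aligned}
&v_3\partial_xf+\LL f=S,\qquad \lim_{x\to\infty}f=0,\\
&f(0)|_{v_3>0}=(1-\alpha)\sR f(0)+\alpha\,\JJ_-(f(0))\,m_w+f_b .
\end{aligned}\right.
\end{equation}
Here $\alpha\in[0,1]$ is the accommodation coefficient, $\sR f(v)=f(v_1,v_2,-v_3)$, and
\[
\JJ_\pm(f)=\int_{\pm v_3>0}|v_3|\sqrt\mu f\,dv,\qquad
m_w=\frac{M_w}{\sqrt\mu},\qquad M_w=\frac1{2\pi T_w^2}e^{-|v-u_w|^2/(2T_w)} .
\]
The wall has temperature $T_w>0$ and velocity $u_w\in\R^2\times\{0\}$. Note that $\JJ_+(m_w)=1$. Given a collision operator $Q$, we set
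\[
\Gamma(g,h)=\mu^{-1/2}Q(\sqrt\mu g,\sqrt\mu h),\qquad \LL f=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu).
\]
With $u=v-v_*$, the Boltzmann operator is
\[
Q(G,H)=\iint_{\R^3\times\mathbb S^2}B\,(G'_*H'-G_*H)\,d\sigma dv_*,\qquad B=|u|^\gamma b(\cos\theta),
\]
where $v',v_*'=\frac12(v+v_*\pm|u|\sigma)$ and $\cos\theta=\sigma\cdot u/|u|$. We treat three classes.
\begin{itemize}
\item[(C)] \emph{Grad's cutoff:} $-3<\gamma\le1$, and $b$ is positive and bounded. We put $s=0$.
\item[(N)] \emph{No cutoff:} $-3<\gamma<1$ and $0<s<1$. The function $b$ is comparable to $\theta^{-2-2s}$ for $\theta\le\pi/2$ and vanishes for $\theta>\pi/2$.
\item[(L)] \emph{Landau:} $-3\le\gamma<1$ and $Q(G,H)=\nabla\cdot\int\Phi(u)(G_*\nabla H-H\nabla G_*)\,dv_*$, where $\Phi(u)=|u|^\gamma(|u|^2I-u\otimes u)$. We put $s=1$.
\end{itemize}
In all cases
\[
\kappa=\gamma+2s,\qquad \nu=\jb v^\kappa=(1+|v|^2)^{\kappa/2},\qquad p=\min\Big\{1,\frac2{3-\kappa}\Big\}.
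\]
The null space of $\LL$ is $\mathcal N=\mathrm{span}\{\sqrt\mu,v_i\sqrt\mu,|v|^2\sqrt\mu\}$. We write $\PP$ for the orthogonal projection onto $\mathcal N$, and assume $\PP S=0$ in \eqref{KL}.

\subsection{The overdetermined far-field condition}
A solution can tend to zero only if the data satisfy some compatibility conditions. Following Jiang, Luo and Wu \cite{JLW}, we call the set of pairs $(S,f_b)$ for which \eqref{KL} has a solution the \emph{vanishing sources set} $\VSS$. We call $(\alpha,T_w,u_w)$ \emph{resonant} if \eqref{KL} has a nonzero solution with $S=0$ and $f_b=0$. When $(T_w,u_w)\ne(1,0)$ the boundary condition need not be dissipative, so the energy identity does not exclude resonance.

\subsection{Toolbox}
\subsubsection{Notations}
We use $\lesssim$ and $\sim$ for bounds up to constants, and $\jb{\cdot,\cdot}$ for the $L^2_v$ pairing and its extensions. Put
\[
[f,g]=\int v_3fg\,dv,\qquad \sB f=(f-(1-\alpha)\sR f)|_{v_3>0},\qquad w_\vt=e^{\vt|v|^2},\qquad\phi(x)=e^{\hbar(1+x)^p}.
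\]
Boundary data are extended to $\R^3$ as even functions. The words even and odd always refer to $v_3$.

\subsubsection{Function spaces}
Let $d(v,z)^2=|v-z|^2+\frac14(|v|^2-|z|^2)^2$, as in \cite{GS}. Let $\nabla^\perp$ be the part of the gradient orthogonal to $v$. Define
\[
\ee[f](v)=\begin{cases}f^2&\text{in (C)},\\
f^2+\jb v\int_{d(v,z)\le1}(f(z)-f(v))^2d(v,z)^{-3-2s}dz&\text{in (N)},\\
f^2+|\nabla^\perp f|^2+\jb v^{-2}|\nabla f|^2&\text{in (L)}.\end{cases}
\]
The spaces $\D$, $\HH$ and $E_\eps$ are the closures of $C_c^\infty(\R^3)$ for
\[
|f|_\D^2=\int\nu\,\ee[f]\,dv,\qquad|f|_\HH^2=\int|v_3|f^2dv,\qquad|f|_{E_\eps}^2=\int|v_3|^{1-\eps}\jb v^{-3\eps}f^2dv .
\]
For $2\le q<\infty$ let $\bL^q(X)=L^2(\R_+;X)\cap L^q(\R_+;X)$ and
\[
W^q=\{f\in\bL^q(\D):\ v_3\partial_xf\in\bL^q(\D')\}.
\]
A \emph{solution} is a distributional solution with $w_\vt f\in W^2$ for some $|\vt|<\frac14$. By Lemma \ref{trace}, $w_\vt f(x)$ is then continuous in $\HH$ and tends to $0$. This gives a meaning to the conditions at $x=0$ and $x=\infty$.

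\subsubsection{Energy functionals}
Fix $\vt_1<\vt_2$ and write $w_i=w_{\vt_i}$. Let $|g|_{(2)}=|g|_\HH$, and $|g|_{(q)}=|g|_\HH+|g|_\D$ for $q>2$. Set
\begin{align*}
\mathscr E_q(f)&=\|w_2f\|_{W^q}+\|\phi w_1f\|_{W^q},\\
\mathscr A_q(S,f_b)&=\|w_2S\|_{\bL^q(\D')}+\|(1+x)\phi w_1S\|_{\bL^q(\D')}+|w_2f_b|_{(q)} .
\end{align*}
In case (C) we also use
\begin{align*}
\mathscr E_\infty(f)&=\|(w_2+\phi w_1)f\|_{L^\infty_{x,v}},\\
\mathscr A_\infty(S,f_b)&=\|\nu^{-1}(w_2+(1+x)^2\phi w_1)S\|_{L^\infty_{x,v}}+\|w_2f_b\|_{L^\infty_v}.
\end{align*}
The data space is $\mathfrak X^q=\{(S,f_b):\PP S=0,\ \mathscr A_q(S,f_b)<\infty\}$.

\subsection{Main results}
\subsubsection{Linear problem \eqref{KL}}
Both theorems are stated under the following hypotheses.

\smallskip\noindent\textbf{Hypotheses (H).}
\begin{itemize}
\item $Q$ belongs to (C), (N) or (L), $0\le\alpha\le1$, $T_w>0$ and $u_w\in\R^2\times\{0\}$.
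\item $-\frac14<\vt_1<\vt_2<\min\{\frac14,\frac1{2T_w}-\frac14\}$.
\item $2\le q\le q_0$, where $q_0>2$ depends on the preceding parameters. In case (C), $q=\infty$ is also allowed.
\item $\hbar\in(0,1)$ is small, depending on all the preceding parameters.
\end{itemize}

\begin{theorem}\label{linear}
Assume {\rm(H)}.
\begin{enumerate}
\item If $(\alpha,T_w,u_w)$ is not resonant, then $\VSS\cap\mathfrak X^q$ is a closed subspace of $\mathfrak X^q$ of codimension $4$. For data in this subspace \eqref{KL} has exactly one solution, and
\begin{equation}\label{bound}\mathscr E_q(f)\le C\mathscr A_q(S,f_b).\end{equation}
\item If it is resonant, the codimension is $5$ and the solutions with zero data form a line. For data in $\VSS\cap\mathfrak X^q$, some solution satisfies \eqref{bound}.
\item There is no resonance if $\alpha=0$ or $(T_w,u_w)=(1,0)$. For each $(T_w,u_w)$, at most finitely many $\alpha$ are resonant. For each $\alpha$, the resonant $(T_w,u_w)$ form a closed set of measure zero.
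\item If $\kappa<1$, the exponent $p$ is optimal: there are $\hbar_1<\infty$ and a solution with data $(0,f_b)\in\mathfrak X^2$ such that $\limsup_{x\to\infty}e^{\hbar_1x^p}|w_1f(x)|_\HH=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}[Decay]
In case (C), \eqref{bound} with $q=\infty$ gives $|f|\lesssim e^{-\hbar x^{2/(3-\gamma)}-\vt_1|v|^2}$. In all cases, for $2<q\le q_0$, Lemma \ref{trace} gives $\int\jb v^k\sqrt\mu\,|f(x)|\,dv\lesssim e^{-\hbar x^p}$ for every $k$. A force $r^{-n}$ with $n>2$ has $\kappa=\frac{n-3}{n-1}>-1$ and $p=1-\frac1n$. The Coulomb--Landau operator has $\kappa=-1$ and $p=\frac12$.
\end{remark}

\begin{remark}[Comparison with \cite{JLW}]
Theorems 1.1 and 1.2 of \cite{JLW} concern cutoff kernels, $T_w<2$ and small nonnegative Gaussian exponents. That paper points out that no result was known without cutoff. The new points here are the classes (N) and (L), the range $T_w\ge2$, the full range of Gaussian exponents, and the optimality of $p$.

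One assertion of \cite{JLW} is not recovered. It states uniqueness for every $T_w<2$, that is, the absence of resonance in this range. We could not verify the step on which this rests. In the proof of \cite[Lemma 3.1]{JLW} the choice of $\kappa_0$ forces $l^{2\kappa_0}\le4$, so $e^{-bl^{2\kappa_0}/2}$ is not bounded by a negative power of $l$ uniformly in $l$. We use no result of \cite{JLW}, and we do not know whether resonance ever occurs.
\end{remark}

\subsubsection{Application to the nonlinear problem}
Consider
\begin{equation}\tag{KL-NL}\label{NL}
\left\{\begin{aligned}
&v_3\partial_xF=Q(F,F)+H,\qquad\lim_{x\to\infty}F=\mu,\\
&F(0)|_{v_3>0}=(1-\alpha)\sR F(0)+\alpha M_w\int_{v_3<0}|v_3|F(0)\,dv+F_b .
\end{aligned}\right.
\end{equation}
For $F=\mu+\sqrt\mu f$ this is \eqref{KL} with data $y+(\Gamma(f,f),0)$, where
\[
y=\mu^{-1/2}\big(H,\ F_b+\alpha((2\pi)^{-1/2}M_w-\mu)\big).
\]

\begin{theorem}\label{nonlinear}
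Assume {\rm(H)} and that $(\alpha,T_w,u_w)$ is not resonant. In case {\rm(C)} take $q=\infty$. In case {\rm(L)}, and in case {\rm(N)} with $\gamma+2s\ge-1$, take $2<q\le q_0$. Then there are $\varsigma,C>0$ and a real-analytic submanifold $\widetilde\VSS\ni0$ of codimension $4$ in $\{y\in\mathfrak X^q:\mathscr A_q(y)<\varsigma\}$ with the following property. For $y$ in this ball, \eqref{NL} has a solution with $\mathscr E_q(f)\le C\varsigma$ if and only if $y\in\widetilde\VSS$. Such a solution is unique, and $\mathscr E_q(f)\le C\mathscr A_q(y)$.
\end{theorem}

\begin{remark}[Scope]
We do not discuss the sign of $F$. In cases (N) and (L) our bounds are of $L^2$ type in $v$. The nonlinear problem in case (N) with $\gamma+2s<-1$ is not covered.
\end{remark}

\subsection{Outline of the existence proof}
We first omit the diffuse part of the boundary condition and add a finite-rank damping $\mathbf D$, in the manner of Ukai--Yang--Yu \cite{UYY} and Golse \cite{Go}:
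\begin{equation}\tag{KLd}\label{KLd}
v_3\partial_xf+(\LL+\mathbf D)f=S,\qquad\sB f(0)=g .
\end{equation}
We solve \eqref{KLd} without weights, then with the weights $w_\vt$, and then with $\phi$. The damping vanishes under four linear conditions. Finally, the diffuse part has rank one and is restored by linear algebra. No energy estimate for the nondissipative boundary condition is needed.

\subsection{Methodology and new ingredients}
\textbf{(I) Traces.} We diagonalize the equation with the self-adjoint operator $\sT=(\LL+\mathbf D)^{-1}v_3$. This framework is due to Beals \cite{Be}, and the trace theorem for local diffusions goes back to Baouendi and Grisvard \cite{BG}. We prove that the dyadic spectral subspaces of $\sT$ are almost orthogonal in $\HH$, with a geometric rate.

\textbf{(II) A gain at grazing velocities.} The space $\HH$ does not embed in $L^1_{\rm loc}$, so the energy does not control $\Gamma(f,\cdot)$. We combine (I) with the conjugation of Combes and Thomas \cite{CT} and the perturbation argument of Meyers \cite{Me}. This gives estimates in $L^q_x$ for some $q>2$, and hence in $L^\infty_xE_\eps$.

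\textbf{(III) The trilinear estimate.} We bound $\Gamma(g,\cdot)$ by $|g|_{E_\eps}$ for arbitrarily small $\eps$. For fixed $v_*$ a collision is split into a rotation and a dilation, an idea used by He \cite{He}. Related bounds under other hypotheses on $g$ are in \cite{GS2,IS,DS}. The averaging over balls in Lemma \ref{frozen} follows \cite{IS}.

\textbf{(IV) Weights.} A convexity argument gives a G\aa rding inequality for all $|\vt|<\frac14$, and negative $\vt$ allows $T_w\ge2$. We change weights by a factorization of the type used in \cite{GMM}. Decay in $x$ comes from the splitting into slow and fast particles that is used for time decay in \cite{SG}.

\subsection{Historical remarks}
For hard spheres, the linear theory is due to Bardos--Caflisch--Nicolaenko \cite{BCN} and Coron--Golse--Sulem \cite{CGS}. Nonlinear layers were constructed in \cite{GPS} for specular reflection, in \cite{UYY,Go} for incoming data, and in \cite{HW} for diffuse reflection. Chen, Liu and Yang \cite{CLY} obtained the exponent $2/(3-\gamma)$ for cutoff hard potentials. The closest works are \cite{JLW} and its sequel \cite{JLWY} on incoming data, which treat $-3<\gamma\le1$ with cutoff.

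For the linear Fokker--Planck operator, the half-line problem was solved by Beals and Protopopescu \cite{BP}. The non-cutoff Boltzmann and Landau equations in bounded domains are studied in \cite{De,CM,OW,KS}. Kim and Seo \cite{KS} also close the Coulomb nonlinearity with $L^q_x$ bounds on velocity gradients, which they obtain from barriers and regularity theory. To our knowledge, the Knudsen layer problem had not been solved in the classes (N) and (L).

\subsection{Organization of the paper}
Section \ref{prelim} collects the estimates in $v$. Sections \ref{aux} and \ref{weights} solve the damped problem. Sections \ref{pflin} and \ref{pfnl} prove the two theorems. Sections \ref{pfD} and \ref{pfQ} contain the proofs postponed from Section \ref{prelim}.

\section{Preliminaries}\label{prelim}

\subsection{Properties of the space $\D$}
For $t>0$ put
\[
\rho_t=t\nu+(t\nu)^{1/(1+2s)},\qquad m_t=\frac{v_3}{\sqrt{v_3^2+\rho_t^2}},\qquad\text{so that}\quad0\le|v_3|-v_3m_t\le\rho_t .
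\]
Let $\chi_n(v)=\chi(v/n)$, where $\chi\in C_c^\infty$ equals $1$ near $0$ and $0\le\chi\le1$.

\begin{lemma}\label{space}
The functions $w_\vt$ with $\operatorname{Re}\vt\le0$ are bounded multipliers on $\D$ and $\D'$. So are the $\chi_n$, uniformly in $n$, and $\chi_n\to I$ strongly on $\D$. For compactly supported $f\in\D$, uniformly in $t>0$,
\begin{equation}\label{MP}
t|m_tf|_\D^2\lesssim t|f|_\D^2+\int\rho_tf^2,\qquad\int\rho_tf^2\lesssim t|f|_\D^2+\int_{|v_3|\ge\rho_t}\rho_tf^2 .
\end{equation}
\end{lemma}
The proof is given in Section \ref{pfD}.

\subsection{Properties of the operators $\LL$ and $\Gamma$}
We quote the next lemma from \cite{Gr,Gu3} for (C), from \cite[Section 2]{GS} for (N), and from \cite[Corollary 1 and Lemma 5]{Gu2} for (L).

\begin{lemma}\label{known}
The operator $\LL$ is symmetric and $\jb{\LL f,f}\gtrsim|f-\PP f|_\D^2$. In cases {\rm(N)} and {\rm(L)}, for each $\eta>0$ there is $C_\eta$ such that
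\[
|\jb{\Gamma(f,\sqrt\mu),f}|\le\eta|f|_\D^2+C_\eta\int_{|v|\le C_\eta}f^2 .
\]
\end{lemma}

A bounded operator $A:\D\to\D'$ is called \emph{coercive} if $\jb{Af,f}\gtrsim|f|_\D^2$. The next three lemmas are proved in Section \ref{pfQ}.

\begin{lemma}[Cutoff kernels]\label{kernel}
In case {\rm(C)}, $\LL=\nu_0(v)-K$ with $\nu_0\sim\nu$. Given $0\le\vt_*<\frac14$ and $\eta>0$, we can write $K=K^1+K^2$ as follows. The operator $K^2$ has a bounded kernel supported in a set $\{|v|,|z|\le R,\ |z_3|\ge1/R\}$. If $k^1$ is the kernel of $K^1$ and $\tilde k=|k^1(v,z)|e^{\vt_*||v|^2-|z|^2|}$, then
\[
\int\tilde k\,dz\le\eta\nu(v),\qquad\int\tilde k\,dv\le C\nu(z),
\]
with $C$ independent of $\eta$.
\end{lemma}

\begin{lemma}[G\aa rding inequality]\label{garding}
For $|\vt|<\frac14$ the operator $\LL_\vt=w_\vt\LL w_{-\vt}$ is bounded from $\D$ to $\D'$, and $\LL_\vt+R\mathbf 1_{|v|\le R}$ is coercive for all large $R$.
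\end{lemma}

\begin{lemma}[Trilinear estimate]\label{tri}
In case {\rm(L)}, and in case {\rm(N)} with $\kappa\ge-1$, for $|\vt|<\frac14$ and all small $\eps>0$,
\[
|w_\vt\Gamma(g,h)|_{\D'}\lesssim|w_\vt g|_{E_\eps}|w_\vt h|_\D .
\]
\end{lemma}
These estimates are proved for test functions, and $\LL$ and $\Gamma$ are extended by continuity.

\subsection{The artificial damping operator $\mathbf D$}
Let $\psi_1=v_1\sqrt\mu$, $\psi_2=v_2\sqrt\mu$ and $\psi_3=(|v|^2-5)\sqrt\mu$. Since $v_3\psi_j\perp\mathcal N$, there is a unique $X_j\in\D$ with $\LL X_j=v_3\psi_j$ and $\PP X_j=0$. It is odd. Let $Y_1,\dots,Y_8$ be the functions $\sqrt\mu,\psi_j,v_3\sqrt\mu,X_j$, let $\GG$ be their span, and put
\[
\mathbf Df=\sum_{i=1}^8[f,Y_i]\,v_3Y_i,\qquad J=\LL+\mathbf D .
\]

\begin{lemma}\label{damp}
We have $w_\vt\GG\subset\D$ for all $\vt<\frac14$. The operator $J$ is symmetric and coercive, and commutes with $\sR$. There is a basis $\eta_1,\dots,\eta_8$ of $\GG$ with
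\[
J\eta_i=\lambda_iv_3\eta_i,\qquad[\eta_i,\eta_k]=\delta_{ik}/\lambda_i,\qquad\lambda_1,\dots,\lambda_4>0>\lambda_5,\dots,\lambda_8 .
\]
\end{lemma}
\begin{proof}
Let $0<\vt<\frac14$ and $A=\LL+R\mathbf 1_{|v|\le R}$ with $R$ large. Since $w_\vt AX_j\in\D'$, Lemma \ref{garding} and the Lax--Milgram theorem give $X\in w_{-\vt}\D\subset\D$ with $AX=AX_j$. As $A$ is coercive, $X=X_j$.

The form $[\cdot,\cdot]$ vanishes on the even part of $\GG$ and on its odd part. Moreover $[\sqrt\mu,v_3\sqrt\mu]=1$ and $[\psi_j,v_3\sqrt\mu]=0$, and the matrix $[\psi_j,X_k]=\jb{\LL X_j,X_k}$ is positive definite. So the form is nondegenerate on $\GG$, with signature $(4,4)$. It follows that
\[
|\PP f|_\D\lesssim\sum|[\PP f,Y_i]|\lesssim\sum|[f,Y_i]|+|f-\PP f|_\D,
\]
and $J$ is coercive by Lemma \ref{known}. It commutes with $\sR$ because each $Y_i$ is even or odd. Finally $J\GG\subset v_3\GG$, so it suffices to diagonalize $\jb{J\cdot,\cdot}$ and $[\cdot,\cdot]$ simultaneously on $\GG$.
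\end{proof}

\section{Weak solutions to an auxiliary problem}\label{aux}

In this section $\D$ carries the scalar product $(f,g)_*=\jb{Jf,g}$, with norm $|\cdot|$, and $\D'$ carries the dual norm. Let $\sT=J^{-1}v_3$, with domain $\{f\in\D:v_3f\in\D'\}$. For $f,g$ in this domain $(\sT f,g)_*=\lim_n\int v_3\chi_nfg$, so $\sT$ is symmetric. It is also the adjoint of its restriction to $C_c^\infty$. Hence it is self-adjoint, with core $C_c^\infty$. It is injective, and $\sR\sT=-\sT\sR$. Put
\[
\Pi_j=\mathbf 1_{[2^j,2^{j+1})}(|\sT|)\quad(j\in\mathbb Z),\qquad\Sigma=\operatorname{sgn}\sT,\qquad|\varphi|_r=\Big(\sum_j2^j|\Pi_j\varphi|^r\Big)^{1/r}.
\]

\subsection{Almost orthogonality and traces}
\begin{lemma}\label{ortho}
For $f\in\Pi_j\D$ and $g\in\Pi_k\D$,
\begin{equation}\label{AO}
\int(|v_3|+\rho_{2^j})f^2\lesssim2^j|f|^2,\qquad|(f,g)_\HH|\lesssim2^{-|j-k|/6}\,2^{(j+k)/2}|f||g| .
\end{equation}
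The $\Pi_j$ extend to $\HH$, with $\varphi=\sum\Pi_j\varphi$ there, and
\begin{equation}\label{equiv}
|\varphi|_\HH\sim|\varphi|_2,\qquad[\varphi,z]=\sum_j(\sT\Pi_j\varphi,\Pi_jz)_* .
\end{equation}
For $q>2$ and $0<\eps<1-2/q$,
\begin{equation}\label{emb}
|\varphi|_q\lesssim|\varphi|_{(q)},\qquad|\varphi|_{E_\eps}\lesssim|\varphi|_2+|\varphi|_q .
\end{equation}
\end{lemma}
\begin{proof}
Let $f\in\D$ have compact support, and let $I=\int(|v_3|+\rho_t)f^2$. We have $|v_3|\le v_3m_t+\rho_t$ everywhere, and $\rho_t\le\sqrt2\,v_3m_t$ where $|v_3|\ge\rho_t$. By \eqref{MP},
\[
I\lesssim t|f|^2+\jb{v_3f,m_tf}\lesssim t|f|^2+|\sT f|\,(|f|+t^{-1/2}I^{1/2}).
\]
Hence $I\lesssim t|f|^2+t^{-1}|\sT f|^2$. Applying this to $\chi_nf$ and using Fatou's lemma extends it to the domain of $\sT$. Taking $t=2^j$ gives the first bound in \eqref{AO}.

For the second, let $k\le j$ and $t=2^k$. Since $s\le1$ we have $\rho_t\le2^{(k-j)/3}\rho_{2^j}$, and therefore
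$a:=(\int\rho_tf^2)^{1/2}\lesssim2^{(k-j)/6}2^{j/2}|f|$. Splitting $|v_3|=v_3m_t+(|v_3|-v_3m_t)$, we get
\[
|(\chi_nf,g)_\HH|\le|\sT g||m_t\chi_nf|+a\Big(\int\rho_tg^2\Big)^{1/2}\lesssim t|f||g|+t^{1/2}a|g| .
\]
Now let $n\to\infty$.

For finite sums $\varphi=\sum\Pi_j\varphi$, Schur's test gives $|\varphi|_\HH\lesssim|\varphi|_2$. Conversely,
\[
|\varphi|_2^2\le(\sT\varphi,\Sigma\varphi)_*=[\varphi,\Sigma\varphi]\le|\varphi|_\HH|\Sigma\varphi|_\HH\lesssim|\varphi|_\HH|\varphi|_2 .
\]
The closure of these sums in $\HH$ contains $C_c^\infty$, on which $|\varphi|_2^2\le|\varphi||\sT\varphi|<\infty$. This proves \eqref{equiv}. On $\D\cap\HH$ the two meanings of $\Pi_j\varphi$ agree, because both satisfy $(\sT\Pi_j\varphi,z)_*=[\varphi,z]$ for $z\in\Pi_j\D$.

In the first bound of \eqref{emb}, the terms with $j<0$ are controlled by $|\varphi|$ and the others by $|\varphi|_2$. For the second, put $\eps'=\eps/(1+2s)$. Since $|v_3|^{1-\eps}(t\nu)^{\eps'}\le|v_3|+\rho_t$ and $\nu^{\eps'}\ge\jb v^{-3\eps}$, we have $|\Pi_j\varphi|_{E_\eps}\lesssim2^{j(1-\eps')/2}|\Pi_j\varphi|$. The sum over $j\ge0$ is at most $C|\varphi|_2$. The sum over $j<0$ is at most $C|\varphi|_q$, because $(1-\eps')/2>1/q$.
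\end{proof}

\begin{lemma}\label{trace}
Let $f\in W^q$. Then $f\in C([0,\infty);\HH)$, $f(x)\to0$ in $\HH$ as $x\to\infty$, and for $r\in\{2,q\}$
\[
\sup_x|f(x)|_r\lesssim\|f\|_{L^r\D}+\|v_3\partial_xf\|_{L^r\D'},\qquad2\int_0^\infty\jb{v_3\partial_xf,f}dx=-[f(0),f(0)].
\]
In particular $W^q\subset L^\infty_xE_\eps$ for $0<\eps<1-2/q$.
\end{lemma}
\begin{proof}
Put $h=J^{-1}v_3\partial_xf$. Since $C_c^\infty$ is a core, $\sT\partial_x\Pi_jf=\Pi_jh$. Thus $\Pi_jf\in W^{1,r}(\R_+;\D)$, and since $r\ge2$,
\[
\sum_j2^j\sup_x|\Pi_jf|^r\le r\int\sum_j|\Pi_jf|^{r-1}|\Pi_jh|\,dx\le r\int|f|^{r-1}|h|\,dx .
\]
So $\sum\Pi_jf$ converges uniformly in $\HH$. Green's formula follows by integrating $\partial_x(\sT\Pi_jf,\Pi_jf)_*=2(\Pi_jh,\Pi_jf)_*$ and summing over $j$.
\end{proof}

\subsection{Existence and uniqueness}
\begin{lemma}\label{solve}
Let $A:\D\to\D'$ be bounded and coercive. There is $q_0>2$ such that, for $2\le q\le q_0$, the problem
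\[
v_3\partial_xf+Af=S,\qquad\sB f(0)=g
\]
has a solution with $\|f\|_{W^q}\lesssim\|S\|_{\bL^q(\D')}+|g|_{(q)}$ whenever the right side is finite. The solution is unique in $W^2$.
\end{lemma}
\begin{proof}
If $\sB\varphi=0$ then $[\varphi,\varphi]\le0$. So for $g=0$ Green's formula gives
\begin{equation}\label{energy}\int\jb{Af,f}dx\le\int\jb{S,f}dx,\end{equation}
which implies uniqueness.

\textbf{Step 1. Construction for $A=J$.} The symbol $(1+i\tau\sT)^{-1}$ and its derivative $\tau\partial_\tau(1+i\tau\sT)^{-1}$ have norm at most $1$. By Mikhlin's theorem for Hilbert-valued functions, $f_1=(1+\sT\partial_x)^{-1}(J^{-1}S\mathbf 1_{x>0})$ solves the equation with $\|f_1\|_{L^r\D}\lesssim\|S\|_{L^r\D'}$ for $r\in\{2,q\}$. By Lemma \ref{trace}, $\varphi=f_1(0)$ satisfies $|\varphi|_r\lesssim\|S\|_{L^r\D'}$.

We seek $f=f_1+f_2$ with $f_2=e^{-x/\sT}(\xi+\Sigma\xi)$ and $\xi\in\HH$ even. Then $\Sigma\xi$ is odd, and $f_2$ solves the homogeneous equation. Splitting $\R_+$ into the intervals $[2^k,2^{k+1})$ and using Young's inequality,
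\[
\|f_2\|_{L^r\D}^r\lesssim\sum_k\Big(\sum_j2^{(k-j)/r}e^{-2^{k-j-1}}\,2^{j/r}|\Pi_j\xi|\Big)^r\lesssim|\xi|_r^r .
\]
In terms of even and odd parts, $\sB\varphi=((2-\alpha)\varphi_o+\alpha\varphi_e)|_{v_3>0}$. So the boundary condition says that, for all even $z\in\HH$,
\begin{equation}\label{robin}
(2-\alpha)[\Sigma\xi,z]+\alpha(\xi,z)_\HH=(g-\alpha\varphi_e,z)_\HH-(2-\alpha)[\varphi_o,z].
\end{equation}
By \eqref{equiv} the left side is a coercive form on the even part of $\HH$. This determines $\xi$, with $|\xi|_2\lesssim|g|_2+|\varphi|_2$.

\textbf{Step 2. The bound for $|\xi|_q$.} Fix $k$, and let $\omega=\sum_j2^{-\delta|j-k|}\Pi_j$ with $0<\delta\le\frac1{12}$. For $z,z'\in\HH$ we have $[z,\omega^2z']=[\omega z,\omega z']$. Also, by \eqref{AO} and Schur's test,
\[
|(z,\omega^2z')_\HH-(\omega z,\omega z')_\HH|\lesssim\sum_{n\in\mathbb Z}2^{-|n|/6}(2^{\delta|n|}-1)\,|\omega z|_2|\omega z'|_2\lesssim\delta|\omega z|_2|\omega z'|_2 .
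\]
Take $z=\omega^2\xi$ in \eqref{robin}, and fix $\delta$ small, independently of $k$. We obtain $|\omega\xi|_2\lesssim|\omega g|_2+|\omega\varphi|_2$, and hence
\[
2^{k/2}|\Pi_k\xi|\lesssim\sum_j2^{-\delta|j-k|}\,2^{j/2}(|\Pi_jg|+|\Pi_j\varphi|).
\]
If $\frac12-\frac1q<\delta$, Young's inequality gives $|\xi|_q\lesssim|g|_q+|\varphi|_q$. Thus $\|f\|_{L^q\D}\lesssim\|S\|_{L^q\D'}+|g|_q$. With \eqref{emb} this proves the lemma for $A=J$.

\textbf{Step 3. General $A$.} For small $\lambda>0$ we have $\|J-\lambda A\|_{\D\to\D'}<1$. In the variable $x/\lambda$ the equation reads
\[
v_3\partial_xf+Jf=\lambda S+(J-\lambda A)f .
\]
Consider the solution map of Step 1 with $g=0$. By \eqref{energy} its norm from $L^2\D'$ to $L^2\D$ is at most $1$. By Step 2 it is bounded for some larger exponent. By the Riesz--Thorin theorem its norm from $L^q\D'$ to $L^q\D$ is at most $1+o(1)$ as $q\downarrow2$. So for $q$ near $2$ the equation is solved by contraction in $\bL^q(\D)$.
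\end{proof}

\section{Weighted estimates for the damped problem \eqref{KLd}}\label{weights}

\begin{lemma}\label{weighted}
Let $|\vt|<\frac14$, and let $q\ge2$ be close enough to $2$. Then \eqref{KLd} has a solution with
\begin{equation}\label{wt}
\|w_\vt f\|_{W^q}\lesssim\|w_\vt S\|_{\bL^q(\D')}+|w_\vt g|_{(q)}
\end{equation}
whenever the right side is finite, and no other solution. If $-\frac14<\vt_1<\vt_2<\frac14$, $q$ is close to $2$ and $\hbar$ is small, then
\begin{equation}\label{wx}
\mathscr E_q(f)\lesssim\|w_2S\|_{\bL^q(\D')}+\|\phi w_1S\|_{\bL^q(\D')}+|w_2g|_{(q)} .
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1. Velocity weights.} Choose $R$ so that $A=\LL+R\mathbf 1_{|v|\le R}$ and $w_\vt Aw_{-\vt}$ are both coercive. Lemma \ref{solve} solves the problem for $A$ in the weights $1$ and $w_\vt$. The two solutions agree when both are defined, by uniqueness in the smaller weight. By Lemma \ref{damp}, the operator $\mathcal C=A-J=R\mathbf 1_{|v|\le R}-\mathbf D$ maps $w_{-\vt'}\D$ boundedly into $w_{-\vt''}\D'$ for all $|\vt'|,|\vt''|<\frac14$.

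Let $f_1$ solve the problem for $A$ with data $(S,g)$, in the weight $w_\vt$. Let $f_2\in W^q$ solve \eqref{KLd} with data $(\mathcal Cf_1,0)$. Then $f=f_1+f_2$ solves \eqref{KLd} with data $(S,g)$. Moreover $f_2$ solves the problem for $A$ with data $(\mathcal Cf_1+\mathcal Cf_2,0)$, so it is bounded in the weight $w_\vt$ as well. This gives \eqref{wt}.

A solution $f$ with zero data, in any admissible weight, solves the problem for $A$ with data $(\mathcal Cf,0)$. So it lies in $W^2$, and it vanishes by Lemma \ref{solve}.

\textbf{Step 2. The weight $\phi$.} For $\hbar\le(\vt_2-\vt_1)/2$ we claim that
\begin{equation}\label{split}
\jb v^{1-\kappa}\phi'w_1\le C\hbar(\phi w_1+w_2),
\end{equation}
with $C$ independent of $\hbar$. This is clear if $\jb v^{1-\kappa}\le(1+x)^{1-p}$, which always holds when $\kappa\ge1$. Otherwise $(1+x)^p\le\jb v^2$, because $p(1-\kappa)=2(1-p)$. Then $\phi\le e^{\hbar\jb v^2}$, and \eqref{split} follows.

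Let $\phi_n=\min\{\phi,n\}$. The function $\phi_nf$ solves \eqref{KLd} with data $(\phi_nS+\phi_n'v_3f,\phi_n(0)g)$. By \eqref{split},
\[
|w_1\phi_n'v_3f|_{\D'}\le\|\nu^{1/2}\jb v^{1-\kappa}\phi_n'w_1f\|_{L^2_v}\le C\hbar(|\phi_nw_1f|_\D+|w_2f|_\D).
\]
Apply \eqref{wt} to $\phi_nf$ with $\vt_1$, and to $f$ with $\vt_2$. For small $\hbar$ the first term on the right is absorbed. Letting $n\to\infty$ gives \eqref{wx}.
\end{proof}

\section{The linear problem \eqref{KL}: Proof of Theorem \ref{linear}}\label{pflin}

We take $q<\infty$ in Subsections 5.1--5.3.

\subsection{Removing the damping}
Consider, for $(S,g)\in\mathfrak X^q$,
\begin{equation}\label{KLa}
v_3\partial_xf+\LL f=S,\qquad\sB f(0)=g .
\end{equation}
As in \cite{Go}, define $f_0=\sum_jc_j(x)\psi_j$ by
\[
\sum_jc_j(x)[\psi_j,X_k]=-\int_x^\infty\jb{S(x'),X_k}\,dx',\qquad k=1,2,3 .
\]
We have $|\jb{S,X_k}|\lesssim|w_1S|_{\D'}$ by Lemma \ref{damp}, and $\phi$ is increasing. So Hardy's inequality $\|\int_x^\infty h\|_{L^r}\le r\|xh\|_{L^r}$ gives $\mathscr E_q(f_0)+\sum|c_j(0)|\lesssim\mathscr A_q(S,0)$. The source $S_1=S-v_3\partial_xf_0$ annihilates $\GG$.

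Let $f_1$ solve \eqref{KLd} with data $(S_1,g-\alpha f_0(0))$, and define the bounded linear map
\[
\MM(S,g)=\big([f_1(0),\eta_i]\big)_{1\le i\le4}\in\R^4 .
\]
Testing with $\eta_i$ gives $[f_1(x),\eta_i]=e^{-\lambda_ix}[f_1(0),\eta_i]$. These functions lie in $L^2(\R_+)$, so they vanish for $i\ge5$. Hence $\mathbf Df_1=0$ if and only if $\MM(S,g)=0$. In that case $f=f_0+f_1$ solves \eqref{KLa}, and $\mathscr E_q(f)\lesssim\mathscr A_q(S,g)$ by \eqref{wx}.

Conversely, let $f$ solve \eqref{KLa}, and put $h=f-f_0$. For $Y\in\mathcal N$ the flux $[h,Y]$ is constant and lies in $L^2(\R_+)$, so it is zero. Then $\partial_x[h,X_j]=-[h,\psi_j]=0$, so $[h,X_j]=0$ too. Thus $\mathbf Dh=0$, and $h=f_1$. We conclude that \emph{\eqref{KLa} is solvable if and only if $\MM(S,g)=0$, and its solution is unique}. Since $[f(0),\sqrt\mu]=0$, every solution satisfies
\begin{equation}\label{mass}\JJ_+(g)=\alpha\JJ_-(f(0)).\end{equation}

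\subsection{Restoring the diffuse reflection}
By (H), $(0,m_w)\in\mathfrak X^q$. Put $\mathbf q=\MM(0,m_w)$. A solution of \eqref{KL} is a solution of \eqref{KLa} with $g=f_b+\lambda m_w$ for which $\lambda=\alpha\JJ_-(f(0))$. By \eqref{mass}, the last equation is equivalent to $\JJ_+(f_b)=0$. So the solutions of \eqref{KL} correspond bijectively to the $\lambda\in\R$ such that
\begin{equation}\label{cond}
\JJ_+(f_b)=0,\qquad\MM(S,f_b)+\lambda\mathbf q=0 .
\end{equation}
In particular, resonance means $\mathbf q=0$.

The map $\MM$ is onto $\R^4$ on $\mathfrak X^2$, because $e^{-\lambda_ix}\eta_i$ solves the damped equation with $S=0$ for $i\le4$. If $\alpha>0$, the map $(\MM,\JJ_+)$ is onto $\R^5$. To see this, note that $\mathbf 1_{v_3<0}\sqrt\mu\notin\mathcal N$. So there is $z\in C_c^\infty$ with $\PP(v_3z)=0$ and $\JJ_-(z)=1$. The function $(1-x)_+z(v)$ solves \eqref{KLa} for certain data in $\mathfrak X^2$. These data have $\MM=0$, and $\JJ_+(g)=\alpha$ by \eqref{mass}. Both surjectivity statements persist on the dense subspace $\mathfrak X^q$.

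For $\alpha=0$, \eqref{KL} is \eqref{KLa}, and (1) follows. Let $\alpha>0$. If $\mathbf q\ne0$, then \eqref{cond} imposes four independent conditions and determines $\lambda$, with $|\lambda|\lesssim\mathscr A_q(S,f_b)$. If $\mathbf q=0$, it imposes five and leaves $\lambda$ free. This proves (1) and (2).

\subsection{The resonant set}
For $\alpha=0$, \eqref{mass} excludes the datum $g=m_w$, so $\mathbf q\ne0$.

Let $\alpha>0$ and $(T_w,u_w)=(1,0)$, and suppose $\mathbf q=0$. Then \eqref{KLa} has a solution $f\in W^2$ with data $(0,\alpha\sqrt\mu)$. The function $\varphi=f(0)-\sqrt\mu$ satisfies $\sB\varphi=0$, so
\[
2\int\jb{\LL f,f}dx=[f(0),f(0)]=[\varphi,\varphi]\le0 .
\]
Hence $\LL f=0$ and $\partial_xf=0$. Then $f=0$, a contradiction.

The operator $f\mapsto(v_3\partial_xf+Jf,\sB f(0))$ is affine in $\alpha$. By Lemma \ref{weighted} it is invertible in the weight $w_2$, with $q=2$, for every $\alpha\in[0,1]$. So $\mathbf q$ is real-analytic in $\alpha$ on a neighbourhood of $[0,1]$. It is also real-analytic in $(T_w,u_w)\in(0,\infty)\times\R^2$, because locally $w_\vt m_w\in\HH$ is, for a suitable fixed $\vt$. Neither function vanishes identically, by the two preceding paragraphs. This proves (3).

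\subsection{Pointwise bounds for cutoff kernels}
Let $q=\infty$, and choose $-\frac14<\vt_1'<\vt_2'<\vt_1$. Then $\mathfrak X^\infty$ embeds continuously and densely in the space $\mathfrak X^2$ formed with $\vt_1',\vt_2'$. So only \eqref{bound} needs a proof. We already have a solution $f$, with $g=f_b+\lambda m_w$ and
\[
|\lambda|+\sup_x\phi\,|w_{\vt_1'}f|_\HH\lesssim\mathscr A_\infty(S,f_b).
\]
Put $\mathcal W=w_2+\phi w_1$. By \eqref{split}, $|v_3\partial_x\mathcal W|\le\frac12\nu_0\mathcal W$ for small $\hbar$. We solve $v_3\partial_xh+\nu_0h=\tilde S$, $\sB h(0)=g$ along characteristics, first from infinity for $v_3<0$ and then from the wall for $v_3>0$. This gives
\[
\|\mathcal Wh\|_\infty\lesssim\|\nu^{-1}\mathcal W\tilde S\|_\infty+\|w_2g\|_\infty .
\]
Apply Lemma \ref{kernel} with $\vt_*=\max\{|\vt_1'|,|\vt_2|\}$ and $\eta$ small. Then
\[
\|\nu^{-1}\mathcal WK^1h\|_\infty\le\eta\|\mathcal Wh\|_\infty,\qquad\|\nu^{-1}\mathcal WK^2f\|_\infty\lesssim\sup_x\phi\,|w_{\vt_1'}f|_\HH .
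\]
A Neumann series therefore solves
\[
v_3\partial_xh+(\nu_0-K^1)h=S+K^2f,\qquad\sB h(0)=g,
\]
with $\mathscr E_\infty(h)\lesssim\mathscr A_\infty(S,f_b)$. In particular $w_{\vt_1'}h\in W^2$. By Schur's test, $\nu_0-K^1$ is coercive after conjugation by $w_{\vt_1'}$. Since $f$ solves the same problem, $h=f$ by Lemma \ref{solve}.

\subsection{Optimality of the exponent}
Let $\kappa<1$. Fix a nine-dimensional space of smooth functions supported in the unit ball. For large $n$, translate an $L^2$-normalized element of it to the point $(0,0,n)$, and extend it to an odd function $\psi$. We choose the element so that $[\psi,\eta_i]=0$ for $i=1,\dots,8$.

Let $\mathsf m$ be the spectral measure of $\sT$ at $\psi$. It is symmetric, because $\psi$ is odd. It satisfies
\[
\mathsf m(\R)\sim|\psi|_\D^2\lesssim n^\kappa,\qquad\int|t|\,d\mathsf m\sim|\psi|_\HH^2\sim n .
\]
So for some $c>0$, the set $|t|\ge cn^{1-\kappa}$ carries at least half of the last integral.

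Put $f_n=\frac12e^{-x/\sT}(\psi+\Sigma\psi)$. This is the solution of \eqref{KLd} with $\alpha=0$, $S=0$ and $g=\psi|_{v_3>0}$. The $\eta_i$ are eigenvectors of $\sT$ orthogonal to $\psi$, so $\mathbf Df_n=0$. Thus $f_n$ belongs to the Banach space
\[
Z=\{f:\ w_2f\in W^2,\ v_3\partial_xf+\LL f=0\}.
\]
By \eqref{wt}, $\|f_n\|_Z\lesssim n^{1/2}e^{(n+1)^2/4}$. At $x_n=n^{3-\kappa}$, where $x_n^p=n^2$, we have
\[
ne^{-n^2/c}\lesssim\int_{t>0}te^{-x_n/t}d\mathsf m=[f_n(x_n),\psi]\lesssim n^{1/2}e^{(n+1)^2/4}|w_1f_n(x_n)|_\HH .
\]
With $\hbar_1=1+1/c$, the maps $f\mapsto e^{\hbar_1x_n^p}w_1f(x_n)$ from $Z$ to $\HH$ therefore have unbounded norms. By the uniform boundedness principle they are unbounded at some $f\in Z$. This $f$ solves \eqref{KL} with $S=0$ and $f_b=\sB f(0)-\alpha\JJ_-(f(0))m_w$. This proves (4) and completes the proof of Theorem \ref{linear}. \qed

\section{The nonlinear problem \eqref{NL}: Proof of Theorem \ref{nonlinear}}\label{pfnl}

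We claim that
\begin{equation}\label{bil}\mathscr A_q(\Gamma(g,h),0)\lesssim\mathscr E_q(g)\mathscr E_q(h).\end{equation}
In cases (N) and (L), fix a small $\eps<1-2/q$. By Lemma \ref{tri},
\[
|w_2\Gamma(g,h)|_{\D'}\lesssim|w_2g|_{E_\eps}|w_2h|_\D,\qquad|\phi^2w_1\Gamma(g,h)|_{\D'}\lesssim|\phi w_1g|_{E_\eps}|\phi w_1h|_\D .
\]
Lemma \ref{trace} bounds the first factors by $\mathscr E_q(g)$, uniformly in $x$. In case (C), conservation of energy gives
\[
w_\vt|\Gamma(g,h)|\le2\|w_\vt g\|_{L^\infty_v}\|w_\vt h\|_{L^\infty_v}\iint B\,(\sqrt\mu\,w_{-\vt})_*\,d\sigma dv_*,
\]
and the integral is $\lesssim\nu$ for $\vt>-\frac14$. Since $(1+x)^2\lesssim\phi$, \eqref{bil} follows in all cases. The identity $\PP\Gamma(f,f)=0$ holds directly in case (C), and by density in the other two.

By Theorem \ref{linear} there are a bounded projection $\pi$ of $\mathfrak X^q$ onto $\VSS\cap\mathfrak X^q$, with four-dimensional kernel, and a bounded solution operator $\mathbb S$ on its range. Write $\mathbf G(f)=(\Gamma(f,f),0)$ and $C=2\|\mathbb S\pi\|$. For small $\varsigma$ and $\mathscr A_q(y)<\varsigma$, \eqref{bil} shows that
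\[
f\mapsto\mathbb S\pi(y+\mathbf G(f))
\]
is a contraction of the ball $\mathscr E_q(f)\le C\varsigma$. Its fixed point $f(y)$ satisfies $\mathscr E_q(f(y))\le C\mathscr A_q(y)$. It is analytic in $y$ by the implicit function theorem. Put
\[
\Theta(y)=(I-\pi)\big(y+\mathbf G(f(y))\big),\qquad\widetilde\VSS=\Theta^{-1}(0).
\]
If $\Theta(y)=0$, then $f(y)$ solves \eqref{NL}. Conversely, let $f$ be a solution in the ball. Then $y+\mathbf G(f)\in\VSS$, and linear uniqueness gives $f=\mathbb S\pi(y+\mathbf G(f))$. Hence $f=f(y)$ and $\Theta(y)=0$. Finally $\Theta'(0)=I-\pi$ is onto $\ker\pi$, so $\Theta$ is a submersion for small $\varsigma$. \qed

\section{Properties of the space $\D$: Proof of Lemma \ref{space}}\label{pfD}

Case (C) is trivial, so let $s>0$. For $r\le1$ the ball $B_d(v,r)$ of the metric $d$ has measure $\sim r^3/\jb v$. In case (N) put
\[
\Omega_rf(v)=\jb vr^{-3}\int_{B_d(v,r)}(f(z)-f(v))^2dz .
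\]
Then
\begin{equation}\label{omega}
\Omega_rf\le r^{2s}\ee[f]\quad(r\le1),\qquad\int_0^1\Omega_rf\,r^{-1-2s}dr\lesssim\ee[f].
\end{equation}

\textbf{Step 1. Multipliers.} Let $m$ be smooth, with $|m|\le1$ and $|m(z)-m(v)|\le\Lambda(v)d(v,z)$ for $d(v,z)\le1$. Then
\[
\ee[mf]\lesssim\ee[f]+\Lambda^{2s}|f|^2 .
\]
In case (L) this is Leibniz's rule. In case (N) it follows from $\jb v\int_{d\le1}\min\{1,\Lambda d\}^2d^{-3-2s}dz\lesssim\Lambda^{2s}$. This gives the statements on $w_\vt$ and $\chi_n$.

Write $\rho=\rho_t$. Uniformly in $t$ we have $|\nabla\rho|\lesssim\rho$. Hence $\rho(z)\le C_1\rho(v)$ for $|v-z|\le1$, and $|\nabla m_t|\lesssim1+1/\rho$. Since $|v-z|\le d(v,z)$ and $t\nu\rho^{-2s}\le\rho$, the first inequality in \eqref{MP} follows.

\textbf{Step 2. The Poincar\'e inequality.} Fix a small $c_0>0$. Where $\rho\ge c_0$ we have $\rho\lesssim t\nu$. It remains to treat the set $\{|v_3|<\rho<c_0\}$, on which $\rho^{1+2s}\lesssim t\nu$. For $v$ in this set let
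\[
U_v=B_d\big(v+(0,0,(C_1+2)\rho(v)),\,\rho(v)\big).
\]
Then $U_v\subset B_d(v,C\rho(v))\cap\{|z_3|\ge\rho(z)\}$. In case (N), averaging over $U_v$ and using \eqref{omega} gives
\[
f(v)^2\lesssim\rho^{2s}\ee[f](v)+\jb v\rho^{-3}\int_{U_v}f^2 .
\]
Multiply by $\rho$ and integrate in $v$. Since $\{v:z\in U_v\}\subset B_d(z,C\rho(z))$, this yields the second inequality in \eqref{MP}.

In case (L), let $I_v$ be the segment $\{v+(0,0,y):0\le y\le(C_1+2)\rho(v)\}$, and let $I_v'$ be its upper piece of length $\rho(v)$. Then
\[
f(v)^2\lesssim\rho\int_{I_v}|\partial_3f|^2+\rho^{-1}\int_{I_v'}f^2 .
\]
We have $|z_3|\ge\rho(z)$ on $I_v'$, and $|\partial_3f|^2\lesssim\ee[f]$ where $|z_3|\le1$. We conclude in the same way. \qed

\section{Properties of $\LL$ and $\Gamma$: Proofs of Lemmas \ref{kernel}--\ref{tri}}\label{pfQ}

\subsection{Cutoff kernels: Proof of Lemma \ref{kernel}}
Let $r=|v-z|$. Let $\zeta_\parallel$ and $\zeta_\perp$ be the components of $(v+z)/2$ along and across $v-z$. By Grad's formula \cite{Gr}, the kernel of $K$ satisfies
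\[
|k(v,z)|\lesssim r^\gamma\sqrt{\mu(v)\mu(z)}+\frac{e^{-r^2/8-|\zeta_\parallel|^2/2}}r\int_{y\perp v-z}e^{-|y+\zeta_\perp|^2/2}(r^2+|y|^2)^{\frac{\gamma-1}2}dy .
\]
Fix $\beta\in(\max\{1,-\gamma\},3)$. Splitting at $|y|=1$ bounds the integral by $C(1+r^{1-\beta})\jb{\zeta_\perp}^{\gamma-1}$. Moreover
\[
\jb v\lesssim\jb{\zeta_\perp}\jb{\zeta_\parallel}\jb r,\qquad\vt_*\big||v|^2-|z|^2\big|=2\vt_*r|\zeta_\parallel|\le4\vt_*\big(r^2/8+|\zeta_\parallel|^2/2\big).
\]
Therefore
\[
|k(v,z)|e^{\vt_*||v|^2-|z|^2|}\lesssim\jb v^{\gamma-1}r^{-\beta}e^{-cr^2}.
\]
This gives the bound for the integral in $v$. Let $K^2$ be the part of $K$ with $|v|,|z|\le R$ and $|z_3|,r\ge1/R$. For $|v|\ge R/2$ the integral of $\tilde k$ in $z$ is $O(\nu/R)$. For $|v|\le R/2$ it extends only over $\{r\ge R/2\}\cup\{r\le1/R\}\cup\{|z_3|\le1/R\}$. So it is $o(1)\nu$ as $R\to\infty$, uniformly in $v$. \qed

\smallskip
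By Schur's test, this also proves Lemma \ref{garding} in case (C). From now on $s>0$. Boltzmann integrals are understood as limits of the integrals over $\theta>\theta_0$ as $\theta_0\to0$.

\subsection{A common weak form}
For functions $\Psi,\Xi$ of $(v,v_*)$ put
\[
\QQ(\Psi,\Xi)=\frac12\iiint B(\Psi'-\Psi)(\Xi'-\Xi)\quad\text{or}\quad\iint\Phi(u)(\nabla-\nabla_*)\Psi\cdot(\nabla-\nabla_*)\Xi,
\]
in cases (N) and (L) respectively. Write $h\otimes g=h(v)g(v_*)$. Then $\jb{Q(G,H),f}=-\QQ(H\otimes G,f\otimes1)$. A function of $|v|^2+|v_*|^2$ can be moved from one argument of $\QQ$ to the other. Hence, with $a_\vt=\sqrt\mu\,w_{-\vt}$,
\begin{align}
\jb{w_\vt\Gamma(w_{-\vt}g,w_{-\vt}h),f}&=-\QQ(h\otimes g,f\otimes a_\vt),\label{weakG}\\
\jb{\LL_\vt h,f}&=\QQ(h\otimes a_{-\vt},f\otimes a_\vt)+\QQ(a_{-\vt}\otimes h,f\otimes a_\vt).\label{weakL}
\end{align}

In case (L) we have $\Phi\xi\cdot\xi=|u|^\gamma|u\times\xi|^2$ and $|u\times v|/|v|\le\min\{|u|,|v_*|\}\lesssim|u|\jb{v_*}/\jb v$. Hence
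\begin{equation}\label{landau}\Phi(u)\nabla f\cdot\nabla f\lesssim\jb{v_*}^2|u|^\kappa\ee[f].\end{equation}
The next lemma is the substitute for \eqref{landau} in case (N).

\begin{lemma}\label{frozen}
In case {\rm(N)}, fix $v_*$ and put $N(f)=\int|u|^\kappa\ee[f]\,dv$. For $h,f\in C_c^\infty$,
\begin{gather}
\iint B(f'-f)^2d\sigma dv+\int|u|^\gamma f^2dv\lesssim\jb{v_*}^{2s}N(f),\label{fr1}\\
\Big|\iint B\,h(f'-f)\,d\sigma dv\Big|\lesssim\jb{v_*}^{2s}N(h)^{1/2}N(f)^{1/2}.\label{fr2}
\end{gather}
\end{lemma}
\begin{proof}
Regard $h$ and $f$ as functions of $u$. We have $v'-v_*=c\tilde u$, where $c=\cos\frac\theta2$, $|\tilde u|=|u|$, and $\tilde u$ makes the angle $\theta/2$ with $u$. For each $\theta$, the measure $B\,d\sigma du$ is symmetric in $(u,\tilde u)$. Integrals below are taken with respect to this measure. Put
\[
\Delta_1f=f(\tilde u)-f(u),\qquad\Delta_2f=f(cu)-f(u),\qquad\mathcal E(f)=\int(\Delta_1f)^2+(\Delta_2f)^2 .
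\]
By symmetry, $\int(f'-f)^2\le2\mathcal E(f)$ and
\[
\int h(f'-f)=-\frac12\int\Delta_1h\,\Delta_1f+\int\Delta_1h\,\Delta_2f+\int h\,\Delta_2f .
\]
Take the Fourier transform of $|u|^{(\gamma+3)/2}f$ in $\log|u|$. Then $\Delta_2$ becomes multiplication by $\ell_\theta(\tau)=c^{\,i\tau-(\gamma+3)/2}-1$. We have $|\ell_\theta|\lesssim\min\{1,\theta^2\jb\tau\}$. Since $\gamma>-3$, also $|\ell_\theta|\gtrsim\theta^2\jb\tau$ when this quantity is small. Thus
\[
\int_0^{\pi/2}|\ell_\theta|\,\theta^{-1-2s}d\theta\lesssim\jb\tau^s\lesssim\int_0^{\pi/2}|\ell_\theta|^2\theta^{-1-2s}d\theta .
\]
By Plancherel's theorem, $|\int h\Delta_2f|\lesssim\mathcal E(h)^{1/2}\mathcal E(f)^{1/2}$ and $\int_{\R^3}|u|^\gamma f^2du\lesssim\mathcal E(f)$. It remains to show that $\mathcal E(f)\lesssim\jb{v_*}^{2s}N(f)$.

Let $z$ be $v_*+\tilde u$ or $v_*+cu$. In both cases $|z-v|\lesssim\theta|u|$ and $||z|^2-|v|^2|\lesssim|v_*|\theta|u|+\theta^2|u|^2$. Put $r=C_0\jb{v_*}\theta|u|$ with $C_0$ large. If $r\le\frac14$, then $d(v,z)\le r$, and averaging over $B_d(v,r)$ gives
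\[
(f(z)-f(v))^2\lesssim\Omega_{2r}f(v)+\Omega_{2r}f(z).
\]
If $r>\frac14$, we use the bound $2f(v)^2+2f(z)^2$. In the terms that contain $z$, take $z$ as the variable of integration. The Jacobian is $\sim1$, $|u|$ changes by a factor of at most $\sqrt2$, and $\Omega_rf\lesssim\Omega_{r'}f$ for $r\le r'\le2r$. Finally $\theta^{-1-2s}d\theta=(C_0\jb{v_*}|u|)^{2s}r^{-1-2s}dr$, and \eqref{omega} concludes the proof.
\end{proof}

\subsection{The G\aa rding inequality: Proof of Lemma \ref{garding}}
Allow $\vt$ to be complex, with $|\operatorname{Re}\vt|<\frac14$. The letter $G$ denotes a function $e^{-c|v|^2}$ with $c>0$, which may change from line to line.

\textbf{Step 1. Boundedness.} For $a=a_{\pm\vt}$ we claim that $\QQ(f\otimes a,\overline{f\otimes a})\lesssim|f|_\D^2$, locally uniformly in $\vt$. Note that $\int G_*|u|^\kappa dv_*\lesssim\nu$. In case (L) the claim thus follows from \eqref{landau}.

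In case (N), write $f'a_*'-fa_*=a_*(f'-f)+f'(a_*'-a_*)$. The first term is controlled by \eqref{fr1}. For the second, use $|a_*'-a_*|^2\lesssim\min\{1,\theta|u|\}^2(G_*+G_*')$. By the pre-post collisional symmetry, its contribution is at most
\[
C\iiint B\min\{1,\theta|u|\}^2G_*(|f|^2+|f'|^2)\lesssim\iint|u|^\kappa G_*|f|^2 ,
\]
where we changed variables from $u$ to $c\tilde u$ in the term with $f'$. This proves the claim.

By the Cauchy--Schwarz inequality and the symmetry $v\leftrightarrow v_*$, both terms of \eqref{weakL} define bounded operators from $\D$ to $\D'$. They are holomorphic in $\vt$.

\textbf{Step 2. The second term is compact.} Call it $\jb{\mathcal K_\vt h,f}$. The operator $\mathcal K_0=-\Gamma(\cdot,\sqrt\mu)$ is symmetric, and it is compact by Lemma \ref{known} and Rellich's theorem. By Lemma \ref{space}, $\mathcal K_{i\tau}=w_{i\tau}\mathcal K_0w_{-i\tau}$ is compact for real $\tau$. So the class of $\mathcal K_\vt$ modulo compact operators is a holomorphic function that vanishes on a line. It therefore vanishes identically.

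\textbf{Step 3. The first term.} Let $\vt$ be real, and put $\mathsf q_\vt(f)=\QQ(f\otimes a_{-\vt},f\otimes a_\vt)$. We claim that
\begin{equation}\label{convex}
\mathsf q_\vt(f)\ge(1-16\vt^2)\mathsf q_0(f)-C\int\jb v^\gamma f^2 .
\end{equation}
In case (N), put $y=|v_*'|^2-|v_*|^2$. Since $0\le\cosh\vt y-1\le16\vt^2(\cosh\frac y4-1)$,
\[
\mathsf q_0(f)-\mathsf q_\vt(f)=\iiint B\sqrt{\mu_*\mu_*'}\,(\cosh\vt y-1)ff'\le16\vt^2\big(\mathsf q_0(|f|)-\mathsf q_{1/4}(|f|)\big).
\]
Also $\mathsf q_0(|f|)\le\mathsf q_0(f)$, and
\[
-\mathsf q_{1/4}(|f|)=\iiint B\mu_*|f|(|f'|-|f|)\le\frac12\iiint B\mu_*(f'^2-f^2)=C\iint|u|^\gamma\mu_*f^2 .
\]
The last identity is the cancellation lemma of \cite{ADVW}. It follows from the change of variables $u\mapsto c\tilde u$, since $c^{-\gamma-3}-1=O(\theta^2)$.

In case (L),
\[
\mathsf q_\vt(f)=\iint\mu_*\,\Phi\big(\nabla f+(\tfrac12-2\vt)v_*f\big)\cdot\big(\nabla f+(\tfrac12+2\vt)v_*f\big).
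\]
Hence $\mathsf q_\vt=(1-16\vt^2)\mathsf q_0+16\vt^2\mathsf q_{1/4}$. An integration by parts gives $\mathsf q_{1/4}(f)\ge\frac12\int(\partial_i\partial_j\Phi_{ij}*\mu)f^2$. Here $\partial_i\partial_j\Phi_{ij}$ equals $-2(\gamma+3)|u|^\gamma$, or $-8\pi\delta_0$ if $\gamma=-3$. This proves \eqref{convex}.

\textbf{Step 4. Conclusion.} We have $\mathsf q_0(f)=\jb{\LL f,f}-\jb{\mathcal K_0f,f}$ and $\gamma<\kappa$. So Lemma \ref{known} and Steps 2 and 3 give
\[
\jb{\LL_\vt f,f}\ge2c|f|_\D^2-\mathsf r(f),
\]
where $c>0$ and $\mathsf r$ is a bounded quadratic form that tends to $0$ along weakly null sequences. We claim that $\mathsf r(f)\le c|f|_\D^2+R\int_{|v|\le R}f^2$ for large $R$. Otherwise there are unit vectors $f_n$ with $\mathsf r(f_n)>c+n\int_{|v|\le n}f_n^2$. Such a sequence is weakly null, which is a contradiction. \qed

\subsection{The trilinear estimate: Proof of Lemma \ref{tri}}
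Put $\tilde N(f)=\int|u|^\kappa(1+|u|^{-\eps/4})\ee[f]\,dv$. We shall write the right side of \eqref{weakG} as $\int g_*I(v_*)\,dv_*$, with
\begin{equation}\label{key}
|I(v_*)|\lesssim\jb{v_*}^{-2-2s}\tilde N(h)^{1/2}\tilde N(f)^{1/2}.
\end{equation}

\textbf{Step 1. Proof of \eqref{key} in case (L).} Let $a=a_\vt$ and $V=a_*\nabla f-f\nabla a_*$. Integrating by parts in $v_*$, we get
\[
-I=\int\nabla h\cdot\Phi V+h\big(\nabla a_*\cdot\Phi\nabla f-f\,\Phi:\nabla^2a_*+2|u|^\gamma u\cdot V\big)\,dv .
\]
By \eqref{landau} and $|\nabla f|\lesssim\jb{v_*}\jb u\ee[f]^{1/2}$, the integrand is at most
\[
CG_*\big(|u|^\kappa\ee[h]^{1/2}+\mathbf 1_{|u|\le1}|u|^{\kappa-1}|h|\big)\ee[f]^{1/2}.
\]
Since $\kappa-2+\eps/4>-3$, Hardy's inequality gives
\[
\int_{|u|\le1}|u|^{\kappa-2+\eps/4}h^2\lesssim\int_{|u|\le1}|u|^\kappa(h^2+|\nabla h|^2)\lesssim\jb{v_*}^2\tilde N(h).
\]
Now \eqref{key} follows from the Cauchy--Schwarz inequality.

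\textbf{Step 2. Proof of \eqref{key} in case (N).} Let $a=a_\vt^{1/2}$ and $\delta=a_*'-a_*$. Then
\[
I=\iint B\,h\,(f'a_*'^2-fa_*^2)=\iint B\,h\,\big(a_*^2(f'-f)+\delta^2f'+2a_*\delta(f'-f)+2a_*\delta f\big).
\]
By Lemma \ref{frozen} and the Cauchy--Schwarz inequality, it suffices to prove
\begin{equation}\label{two}
\Big|\int B\,\delta\,d\sigma\Big|\lesssim|u|^\gamma+|u|^\kappa,\qquad\iint B\,\delta^2(f^2+f'^2)\,d\sigma dv\lesssim\jb{v_*}^{-2-2s}\int|u|^\kappa f^2dv .
\end{equation}
Put $y=v_*'-v_*$. Then $|y|=|u|\sin\frac\theta2$, and the azimuthal mean of $y$ is $u\sin^2\frac\theta2$. By Taylor's formula, the azimuthal mean of $\delta$ is $O(\min\{1,\theta^2\jb u^2\})$. This gives the first bound.

For fixed $v$, the point $y$ runs over a sphere, and $B\,d\sigma\lesssim|u|^\kappa|y|^{-2-2s}dS(y)$. For fixed $u'=v'-v_*$, it runs over part of the plane $u'^\perp$, with $|y|=|u'|\tan\frac\theta2$. There $B\,d\sigma dv\lesssim|u'|^\kappa|y|^{-2-2s}dS(y)\,dv'$. So the second bound follows if, on every sphere or plane,
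\[
\int(a(v_*+y)-a(v_*))^2|y|^{-2-2s}dS(y)\lesssim\jb{v_*}^{-2-2s}.
\]
Such a surface meets each ball of radius $r$ in area $O(r^2)$. For $|y|\le\jb{v_*}/2$ we use $|\delta|\lesssim|y|G_*$. For $|y|>\jb{v_*}/2$ we use $\delta^2\le2a(v_*+y)^2+2a_*^2$ and $\int a(v_*+y)^2dS\lesssim1$. This proves \eqref{two}.

\textbf{Step 3. Integration in $v_*$.} By \eqref{key}, it remains to show that
\[
\int|g_*|\jb{v_*}^{-2-2s}|u|^\kappa(1+|u|^{-\eps/4})\,dv_*\lesssim\nu(v)|g|_{E_\eps}.
\]
By the Cauchy--Schwarz inequality this follows from
\[
\int|v_{*3}|^{\eps-1}\jb{v_*}^{3\eps-4-4s}|u|^{2\kappa}(1+|u|^{-\eps/2})\,dv_*\lesssim\nu(v)^2 .
\]
On $|u|\le1$ we use $\kappa\ge-1$. There $\jb{v_*}^{3\eps-4-4s}\lesssim\nu(v)^2$, and integration in $(v_{*1},v_{*2})$ leaves
\[
\int_{|u_3|\le1}|v_{*3}|^{\eps-1}|u_3|^{-\eps/2}dv_{*3}\lesssim1 .
\]
On $|u|\ge1$ we have $|u|^{2\kappa}\lesssim\nu(v)^2\jb{v_*}^{2|\kappa|}$. The remaining integral converges if $|\kappa|<1+2s-2\eps$. This holds for small $\eps$, because $\kappa\ge-1$, $s>0$ and $\gamma<1$. \qed

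\end{document}
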